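\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Negative Energy and the Mining of Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known methods of mining a black hole of mass $M$ take a time at least of order $M^2$. This limit was found by estimating how particular quasistatic machines, built of ropes, boxes and strings, would fail. This paper derives it with no model of the machine and no quasistatic approximation, and determines the optimal coefficient. The spacetime is taken to be spherically symmetric, ingoing light is assumed not to be defocused, and a thin layer behind the horizon is assumed to be nearly flat and to obey the standard quantum energy inequality. It follows that the horizon can lose only a fixed number of Planck areas per Planck time. With the inequality appropriate to $\mathcal N$ scalar fields, a large black hole lives at least $\sqrt{24\pi/\mathcal N}\,M^2$. The best coefficient allowed by the assumptions is given by a one-dimensional variational problem, and is approached by an explicit spacetime threaded by strings of total tension $1/6$. The same argument bounds the lifetime in every higher dimension.
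\end{abstract}

\section{Introduction}

A black hole shrinks by swallowing negative energy. Left alone it swallows very little, and survives for a time of order $M^3$ \cite{Hawking}.\footnote{I use Planck units, $G=\hbar=c=1$.} How much faster can it be fed?

Unruh and Wald proposed hauling away the thermal atmosphere in boxes, and argued that this could destroy the hole in a time of order $M$ \cite{UW}. Strings that pierce the horizon also speed up the evaporation \cite{LM,FF}. Brown \cite{Brown} showed that the null energy condition makes ropes heavy and boxes narrow, so that boxes do no better than strings. For strings of tension $\mu_s$ he found, in agreement with Frolov and Fursaev \cite{FF},
\begin{equation}
\textrm{lifetime}\gtrsim \mu_s M^3 ,\qquad \textrm{lifetime}\gtrsim M^2 , \label{eq:brown}
\end{equation}
and in $n+1$ dimensions he found that the second bound becomes $r_S^{(3n-1)/(n+1)}$, where $r_S$ is the horizon radius. Related estimates appear in \cite{AMPS}. Magnetic charge enhances evaporation by a factor of the charge \cite{Maldacena}, which again points to $M^2$.

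These are order-of-magnitude results about specific mechanisms. They leave open whether a different machine, or the same machine run violently, could be parametrically faster. I will show that it cannot, within spherical symmetry and under three conditions stated in Section~\ref{sec:behind}. The method is to ignore the machine and examine what it puts into the hole. Behind the horizon, freely falling observers should find that the energy density $\rho$ obeys a quantum energy inequality \cite{Ford,FR97,FE},
\begin{equation}
\int f^2\rho\,dt\ \geq\ -C\int \ddot f^{\,2}\,dt , \label{eq:QEI}
\end{equation}
where $t$ is proper time and $f$ is a smooth sampling function of compact support. For $\mathcal N$ free minimally coupled scalars in flat spacetime this holds with $C=\mathcal N/16\pi^2$ \cite{FE,Fewster}. Combined with Einstein's equation, it will give, for large $M$,
\begin{equation}
\textrm{lifetime}\ \geq\ \frac{9}{h\sqrt{6\pi C}}\,M^2 ,\qquad
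h\equiv\inf_{g\in C_c^\infty(0,\infty)}\frac{\|g\|\,\|\ddot g\|}{\|g/t\|^2}, \label{eq:main}
\end{equation}
where the norms are $L^2$ norms and $\sqrt6\le h\le3$. The exponent is Brown's, and cannot be raised, since string mining attains it. What is new is that the bound holds for any apparatus and for time-dependent processes, and that it comes with a coefficient. No larger coefficient follows from the same assumptions (Appendix~\ref{app:sat}).

Several earlier ideas enter. Ford and Roman applied flat-space inequalities to curved spacetimes by keeping the sampling time short \cite{FRworm}, and studied averaged energy conditions near evaporating black holes \cite{FRbh}. Freivogel observed that boosted infallers see the Hawking process as a large flux of negative energy, which mining increases \cite{Freivogel}. The closest general bound on the evaporation rate that I know is that of Kontou and Sacchi \cite{KS}. It needs no symmetry, but its quantitative form takes as an input a pointwise lower bound on the null energy crossing the horizon, which is the very quantity a miner is trying to make more negative. No such input is needed here. The recent $M^4$ bound of \cite{Bianchi} addresses a different question, the time needed to purify the radiation in a particular evaporation scenario.

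\section{Behind the Horizon}\label{sec:behind}

Consider a smooth spherically symmetric spacetime of dimension $n+1\ge4$ that obeys $G_{\mu\nu}=8\pi T_{\mu\nu}$. Here $T_{\mu\nu}$ is the total expected stress-energy, apparatus included. Let $r$ be the area radius. Let $v$ be the advanced time, which is constant along ingoing radial light rays and agrees with distant clocks. Lifetimes will be measured in $v$.

Choose a sphere $P$ on the horizon, with radius $r_0$ and advanced time $v_0$. By `the horizon' I need only mean the outgoing light cone of $P$. From $P$ launch freely falling radial observers, labeled by their rapidity $y$, which increases outward. With $t$ their proper time, the metric is
\begin{equation}
ds^2=-dt^2+a(t,y)^2dy^2+r(t,y)^2d\Omega_{n-1}^2 ,\qquad \ddot a=Ka , \label{eq:metric}
\end{equation}
where $a=0$ and $\dot a=1$ at $t=0$, and $K$ is the radial tidal curvature. A dot is $\partial_t$ and a prime is $a^{-1}\partial_y$. I will write
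\begin{equation}
\phi\equiv\log r,\qquad \alpha\equiv\phi'-\dot\phi .
\end{equation}
Observers of large $y$ skim along just inside the horizon, so that a surface of fixed small $t$ follows the whole history of the hole. One unit of $y$ is one $e$-fold of the horizon's affine parameter.

We will follow each observer for only a short time. Fix a function
\begin{equation}
\tau(r)=\tau_0\,r^p,\qquad 0\le p\le\tfrac12 ,
\end{equation}
to be optimized later. The \emph{layer} is the region swept out by the observers with $y_0\le y\le y_1$, each followed until $t=2\tau(r)$. Let $r_*(y)$ be an observer's radius at the moment when $t=\tau(r)$.

Fix also a smooth real profile $g\not\equiv0$ supported in $(0,1)$, and define
\begin{equation}
g_\tau(t)\equiv g(t/\tau),\quad I_0\equiv\|g\|^2,\quad I_1\equiv\|\dot g\|^2,\quad I_2\equiv\|\ddot g\|^2,\quad I_{-2}\equiv\|g/t\|^2,\quad J\equiv \frac{I_0}{I_{-2}} .
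\end{equation}
In the three conditions below, $k$ is a fixed constant and $\epsilon$ is small. Constants hidden in $O(\cdot)$ depend only on $n$, $k$ and $g$.

\paragraph{1. Ingoing light must converge.} In the layer, and on the ingoing rays that lead to it,
\begin{equation}
\nabla v\cdot\nabla r\ \geq\ 1/Z \label{eq:C1}
\end{equation}
for some constant $Z>0$. This is the only condition that involves the exterior. The vector $\ell=-\nabla v$ is an affinely parametrized ingoing null vector, and Raychaudhuri's equation gives
\begin{equation}
\nabla v\cdot\nabla r=1+\frac{8\pi}{n-1}\int r\,T_{\mu\nu}\ell^\mu\ell^\nu\,d\lambda ,
\end{equation}
with the integral taken along the ray from infinity. So $Z=1$ will do whenever this averaged null energy is not negative. An ingoing flux of negative energy has $T_{\mu\nu}\propto\ell_\mu\ell_\nu$, and does not contribute to the integral. I have set $Z=1$ in Eq.~\ref{eq:main}, but will keep it from now on.

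Since $v$ is constant on ingoing rays, $\dot v=v'>0$ and $\nabla v\cdot\nabla r=v'r\alpha$. Equation~\ref{eq:C1} therefore says that
\begin{equation}
\alpha>0,\qquad \partial_y v\ \ge\ \frac{a}{Zr\alpha}. \label{eq:vy}
\end{equation}

\paragraph{2. The layer must be nearly flat.} In the layer,
\begin{equation}
t|\dot\phi|\le\epsilon,\qquad t|\phi'|\le\epsilon,\qquad \tau(r)\le\epsilon r,\qquad |K|\le k/r^2 . \label{eq:C2}
\end{equation}
The first observer is an ordinary infaller, with $|\dot r|\le k$, so that $r_*(y_0)=r_0(1+O(\epsilon))$.

This is not a quasistatic assumption. The second inequality says that the radius changes by a fraction of at most about $\epsilon$ per $e$-fold. For a Schwarzschild hole an $e$-fold takes a time $4M$, so this permits gains and losses of mass at a rate $|dM/dv|\sim\epsilon$, a fixed fraction of the Planck luminosity. The rate we will arrive at is of order $1/M$.

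Along any one geodesic, Eq.~\ref{eq:C2} gives $r(s)\geq r(t)(s/t)^\epsilon$ for $s<t$. Hence $\int_0^t s|K|\,ds=O(t^2/r^2)=O(\epsilon^2)$, and integrating $\ddot a=Ka$ gives
\begin{equation}
a/t=1+O(t^2/r^2),\qquad \dot a=1+O(t^2/r^2). \label{eq:a}
\end{equation}

\paragraph{3. Energy cannot stay very negative.} Let $\rho=T_{tt}$ and $G\equiv g_\tau\sqrt{a/t}$. There is a continuous function $q\ge0$ such that, for each observer and each $\tau=\tau(R)$ with $r_*/2\le R\le2r_*$,
\begin{equation}
\int G^2\rho\,dt\ \geq\ -q(\tau)\int G^2dt ,\qquad q(\tau(R))\le k/R^2 . \label{eq:C3}
\end{equation}

In $3+1$ dimensions the first of these follows from Eq.~\ref{eq:QEI} with $f=G$. On the support of $g_\tau$, Eq.~\ref{eq:a} and $\ddot a=Ka$ show that $\sqrt{a/t}=1+O(\epsilon^2)$, with first and second derivatives $O(\epsilon^2/\tau)$ and $O(\epsilon^2/\tau^2)$. We may therefore take
\begin{equation}
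q(\tau)=(1+O(\epsilon))\,\frac{C I_2}{I_0\,\tau^4}. \label{eq:q4}
\end{equation}

The sampling time we need will be $\tau\sim\sqrt r$. For a solar-mass hole this is about $10^{-16}$~m, far from both the Planck length and the horizon radius. For free fields, inequalities like Eq.~\ref{eq:QEI} are theorems in curved spacetime \cite{Fewster,FS}, with corrections that have been computed to first order in the curvature \cite{KO}. Classical matter of positive energy only helps.

If the apparatus stays outside the horizon, then Eq.~\ref{eq:C3} is a statement about the quantum fields alone, and places no limit on the strength of the ropes or the width of the boxes. If the apparatus crosses the horizon, it is a statement about apparatus and fields together. In either case I take it as a hypothesis.

\paragraph{The constraint equation.} For the metric of Eq.~\ref{eq:metric}, the $tt$ component of Einstein's equation is
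\begin{equation}
\frac{8\pi\rho}{n-1}=\frac{n-2}{2r^2}+\frac{n-2}{2}\left(\dot\phi^2-\phi'^2\right)-\phi'^2+\frac{\dot a}{a}\dot\phi-\phi'' .
\end{equation}
Multiply by $ta$, and use $ta\phi''=\partial_y(t\phi')$ and $a\dot\phi=\partial_y\phi-a\alpha$. The result is the exact identity
\begin{eqnarray}
\partial_y(\phi-t\phi')&=&a\alpha-ta\left[\frac{n-2}{2r^2}-\frac{8\pi\rho}{n-1}\right]\nonumber\\
&&+\ ta\left[\frac{n-2}{2}\,\alpha\,(\phi'+\dot\phi)+\phi'^2\right]-(t\dot a-a)\dot\phi . \label{eq:identity}
\end{eqnarray}
By Eqs.~\ref{eq:vy}, \ref{eq:C2} and \ref{eq:a}, the second line is at least $-(n-2)\epsilon\,a\alpha-O(\epsilon t^2/r^2)$.

The first line shows what to expect. In $3+1$ dimensions, with $\alpha>0$ and $\rho\gtrsim-C/t^4$, the fractional loss of radius per $e$-fold is at most of order $t^2/r^2+C/t^2$. At $t^2\sim r\sqrt C$ this is a loss of $\sqrt C$ Planck lengths. A miner could hurry through the $e$-folds by making $\alpha$ large, but $\alpha$ enters Eq.~\ref{eq:identity} with the sign that reduces the loss. Let's make this tradeoff precise.

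\section{The Speed of Destruction}\label{sec:speed}

Define
\begin{equation}
\Gamma(R)\equiv\frac{J}{4}\,\tau^2R^2\left[\frac{n-2}{2R^2}+\frac{8\pi q(\tau)}{n-1}\right]^2,\qquad \tau=\tau(R). \label{eq:Gamma}
\end{equation}

\noindent\textbf{Theorem.} \emph{Suppose Conditions 1--3 hold, with $\epsilon$ sufficiently small. Let $v_1$ be the advanced time at which the last observer leaves the layer, and let $r_1$ be the radius of the horizon at that advanced time. Then}
\begin{equation}
\boxed{\ v_1-v_0\ \geq\ \frac{1-O(\epsilon)}{Z}\int_{(1+O(\epsilon))r_1}^{(1-O(\epsilon))r_0}\frac{dR}{\Gamma(R)}\ } . \label{eq:theorem}
\end{equation}

The proof has four steps.

\emph{Step 1: a smeared radius.} Define three averages along each geodesic,
\begin{equation}
\Phi=\frac{\tau}{I_{-2}}\int\frac{g_\tau^2}{t^2}\,(\phi-t\phi')\,dt,\qquad
D=\frac{\tau}{I_{-2}}\int\frac{g_\tau^2}{t^2}\,a\alpha\,dt,\qquad
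V=\frac1{\tau I_0}\int g_\tau^2\,v\,dt .
\end{equation}
Each is a function of $y$ and $\tau$, and each weight integrates to one.

Take $\tau=\tau(R)$ with $r_*/2\le R\le2r_*$. By Eq.~\ref{eq:C2} and $p\le\frac12$, the support of $g_\tau$ lies in the layer, and on it
\begin{equation}
r=r_*(1+O(\epsilon)),\qquad \phi-t\phi'=\log r_*+O(\epsilon).
\end{equation}
Hence $\Phi=\log r_*+O(\epsilon)$. Also $\tau\partial_\tau\Phi=O(\epsilon)$, because the derivative acts only on the weight, whose integral is fixed. The equation
\begin{equation}
\log R=\Phi(y,\tau(R)) \label{eq:Rdef}
\end{equation}
therefore has a unique solution $R(y)$ in this range. It is continuously differentiable by the implicit function theorem, and $R=r_*(1+O(\epsilon))$. From here on $\tau=\tau(R(y))$, and partial $y$-derivatives are taken at fixed $\tau$.

\emph{Step 2: the loss per $e$-fold.} Average Eq.~\ref{eq:identity} with the weight that defines $\Phi$. The square bracket on the first line is then integrated against $\tau G^2/I_{-2}$, whose total integral is $J\tau^2(1+O(\epsilon))$. Condition 3 gives
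\begin{equation}
-\partial_y\Phi\ \le\ (1+O(\epsilon))A-(1-O(\epsilon))D,\qquad
A\equiv J\tau^2\left[\frac{n-2}{2R^2}+\frac{8\pi q(\tau)}{n-1}\right]. \label{eq:AD}
\end{equation}
The error $O(\epsilon t^2/r^2)$ has been absorbed into the first term. Note that $D>0$ and $A=O(\epsilon^2)$.

\emph{Step 3: the time per $e$-fold.} Equation~\ref{eq:vy} and the Cauchy--Schwarz inequality give
\begin{equation}
D\,\partial_yV\ \ge\ \frac{1}{ZI_0I_{-2}}\left(\int g_\tau^2\,\frac{a}{t\sqrt r}\,dt\right)^2\ \geq\ (1-O(\epsilon))\,\frac{J\tau^2}{ZR}.
\end{equation}
For positive numbers $A-D\le A^2/4D$. Applying this to Eq.~\ref{eq:AD}, and noting that $\Gamma=R^2A^2/4J\tau^2$, we find
\begin{equation}
-R\,\partial_y\Phi\ \le\ (1+O(\epsilon))\,Z\,\Gamma(R)\,\partial_yV . \label{eq:partial}
\end{equation}

\emph{Step 4: the drift of the sampling time.} Differentiating Eq.~\ref{eq:Rdef} and using $\tau\partial_\tau\Phi=O(\epsilon)$ gives
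\begin{equation}
\frac{d\log R}{dy}=(1+O(\epsilon))\,\partial_y\Phi\ \ge\ -O(\epsilon^2),
\end{equation}
where the inequality is Eq.~\ref{eq:AD}. Next, $\tau\partial_\tau V$ is the average of $t\dot v=(t/a)\partial_yv>0$, so $\tau\partial_\tau V=(1+O(\epsilon))\partial_yV$. It follows that
\begin{equation}
\frac{dV}{dy}=\partial_yV+p\,\tau\partial_\tau V\,\frac{d\log R}{dy}\ \ge\ (1-O(\epsilon))\,\partial_yV>0 .
\end{equation}
Equation~\ref{eq:partial} thus becomes
\begin{equation}
-\frac{dR}{dV}\ \le\ (1+O(\epsilon))\,Z\,\Gamma(R). \label{eq:rate}
\end{equation}
Divide by $\Gamma$ and integrate from $y_0$ to $y_1$. Since $v$ increases along every geodesic, $V(y_0)\ge v_0$ and $V(y_1)\le v_1$. At the start, $R(y_0)=r_0(1+O(\epsilon))$. At the end, $R(y_1)$ is within a factor $1+O(\epsilon)$ of the radius at which the last observer leaves the layer. That radius is less than $r_1$, because $r$ decreases along the ingoing ray $v=v_1$. This proves Eq.~\ref{eq:theorem}. \hfill$\square$

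\paragraph{Any apparatus.} Set $n=3$ and take $q$ from Eq.~\ref{eq:q4}. To leading order in $\epsilon$, $\Gamma$ is least when
\begin{equation}
\tau^4=24\pi C\,\frac{I_2}{I_0}\,R^2,\qquad\textrm{so that}\qquad q=\frac1{24\pi R^2},\qquad
\Gamma=\frac{J\tau^2}{9R^2}=\frac{\sqrt{24\pi C}}{9R}\,\frac{\sqrt{I_0I_2}}{I_{-2}} .
\end{equation}
This choice has $p=\frac12$, and satisfies the second part of Eq.~\ref{eq:C3}. The last ratio is unchanged by rescaling $t$, so we can choose $g$ to bring it as close as we like to the constant $h$ of Eq.~\ref{eq:main}.

Write $o(1)$ for a term that can be made arbitrarily small by first choosing $g$ and then taking $\epsilon$ small. Equation~\ref{eq:rate} becomes a bound on the loss of area,
\begin{equation}
-\frac{d(R^2)}{dV}\ \le\ (1+o(1))\,Z\gamma,\qquad \gamma\equiv\frac{4h}{9}\sqrt{6\pi C}. \label{eq:gamma}
\end{equation}
The right-hand side does not depend on the size of the hole. If the horizon starts at $r_0=2M$ and is mined down to $r_1\ll r_0$, then
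\begin{equation}
\boxed{\ \textrm{lifetime}\ \ge\ (1-o(1))\,\frac{9\,M^2}{Z\,h\sqrt{6\pi C}}\ }. \label{eq:lifetime}
\end{equation}

Appendix~\ref{app:h} shows that $h\le3$. For $Z=1$ and $C=\mathcal N/16\pi^2$ we therefore have, at leading order,
\begin{equation}
\textrm{lifetime}\ \geq\ \sqrt{\frac{24\pi}{\mathcal N}}\,M^2\approx\frac{8.68\,M^2}{\sqrt{\mathcal N}},\qquad
-\frac{d(\pi R^2)}{dV}\ \le\ \sqrt{\frac{2\pi\mathcal N}{3}} .
\end{equation}
The Bekenstein--Hawking entropy can fall by at most about $1.45\sqrt{\mathcal N}$ per Planck time. For a solar mass, the lifetime is at least $10^{26}/\sqrt{\mathcal N}$ years.

\paragraph{Strings of fixed tension.} The theorem also supplies a coefficient for the first bound of Eq.~\ref{eq:brown}. Model the matter in the layer as $N_s$ radial strings of tension $\mu_s$, smeared over the sphere, and neglect the bulk fields. Then $\rho=N_s(\mu_s+e)/4\pi r^2$, where $e$ is the energy per unit length in the two transverse vibrations of a string. Suppose that these obey Flanagan's inequality for two massless fields in $1+1$ dimensions \cite{Flanagan},
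\begin{equation}
\int f^2e\,dt\ \geq\ -\frac1{3\pi}\int\dot f^2dt .
\end{equation}
Taking $f=G/r$ shows that Eq.~\ref{eq:C3} holds with $q=0$ and $p=0$, for a sampling time $\tau^2=(1+O(\epsilon))I_1/(3\pi\mu_sI_0)$. Then $\Gamma=(1+O(\epsilon))I_1/(48\pi\mu_sI_{-2}R^2)$. The infimum of $I_1/I_{-2}$ is Hardy's constant $\frac14$, so for any number of strings
\begin{equation}
\boxed{\ \textrm{lifetime}\ \ge\ (1-o(1))\,\frac{512\pi}{Z}\,\mu_sM^3\ }.
\end{equation}

As a check, consider steady mining by strings of total tension $\mu=N_s\mu_s$, in the metric of Eq.~\ref{eq:vaidya} below. The surface gravity is $\kappa=(1-2\mu)/2r$. Ignoring greybody factors, each string carries a power $\kappa^2/24\pi$, which gives $-dr/dv=\mu(1-2\mu)/(48\pi\mu_sr^2)$. The best choice is $\mu=\frac14$, and the lifetime is then exactly twice the bound. \\

The limit on mining can thus be read off from a thin layer behind the horizon, without inspecting the machine. A faster machine would have to violate one of the assumptions, and these are real restrictions. Spherical symmetry excludes rotation, and treats many small devices as a smooth distribution. Equation~\ref{eq:QEI} has not been proved for general interacting matter or for gravitons, and it fails in a state-independent form for nonminimally coupled scalars \cite{FO}. It also excludes phases whose vacuum energy is far below $-1/r^2$. What cannot help, so long as the assumptions hold, is a cleverer arrangement of ropes and boxes or a cleverer schedule for moving them.

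\appendix

\section{The lifetime in $n+1$ dimensions}

In $n+1$ dimensions the free-field inequality of \cite{FE} bounds the averaged energy density below by $-C_n/\tau^{n+1}$, where $C_n$ depends on the profile and the number of fields. Assume Condition 3 with $q=C_n/\tau^{n+1}$. Equation~\ref{eq:Gamma} is minimized by
\begin{equation}
\tau^{n+1}=\frac{16\pi n\,C_n}{(n-1)(n-2)}\,R^2,\qquad
\Gamma=\frac{J(n-2)^2(n+1)^2}{16n^2}\,\frac{\tau^2}{R^2}.
\end{equation}
This has $p=2/(n+1)\le\frac12$ and $q\propto R^{-2}$, so the theorem applies. Since $\Gamma\propto R^{-2(n-1)/(n+1)}$, a hole of initial radius $r_S$ obeys
\begin{equation}
\boxed{\ \textrm{lifetime}\ \ge\ \frac{1-o(1)}{Z}\,\frac{16n^2}{(3n-1)(n+1)(n-2)^2}\,\frac{r_S^3}{J\,\tau(r_S)^2}\ \propto\ r_S^{\frac{3n-1}{n+1}}\ }.
\end{equation}
The exponent that Brown found for boxes and strings therefore holds for any apparatus that respects Conditions 1--3.

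\section{A spacetime that saturates the bound}\label{app:sat}

This appendix shows that the constant $\gamma$ in Eq.~\ref{eq:gamma} cannot be lowered. Take an ingoing Vaidya hole \cite{Hiscock} threaded by a cloud of radial strings \cite{Letelier} of total tension $\mu$,
\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dr+r^2d\Omega_2^2,\qquad F=1-2\mu-\frac{2m(v)}{r}. \label{eq:vaidya}
\end{equation}
Fix $0<\theta<1$ and choose
\begin{equation}
\mu=\frac16,\qquad m=\frac{r_A}{3},\qquad r_A(v)^2=r_0^2-\theta\gamma v ,
\end{equation}
so that $F=\frac23(1-r_A/r)$ and the apparent horizon is at $r_A$. Run this until $r_A$ is any fixed fraction of $r_0$, and then hold $m$ constant. The area falls at $\theta$ times the limiting rate. I will show that all the assumptions hold once $r_0$ is large enough. In this appendix $o(1)$ refers to $r_0\to\infty$, and $O(\cdot)$ may depend on $C$ and on the chosen fraction.

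\paragraph{The energy inequality.} For a radial timelike geodesic define $E\equiv1/\dot v>0$. The geodesic equation and Einstein's equation give
\begin{equation}
\dot E=\frac{m}{r^2},\qquad 4\pi r^2\rho=\mu+\frac{1}{E^2}\frac{dm}{dv},\qquad \frac{dm}{dv}\ge-\frac{\theta\gamma}{6r_A}. \label{eq:E}
\end{equation}
Take any segment on which $r$ and $r_A$ both equal a constant $\bar r$ up to factors $1+o(1)$, and measure $t$ from its beginning. Then $E\ge(1-o(1))\,t/3\bar r$, so
\begin{equation}
\rho\ \ge\ \frac{1-o(1)}{24\pi\bar r^2}-(1+o(1))\,\frac{3\theta\gamma}{8\pi\bar r\,t^2}.
\end{equation}
For every $f$ supported in the segment, the definitions of $h$ and $\gamma$ give
\begin{equation}
\frac{\|f\|^2}{24\pi\bar r^2}+C\|\ddot f\|^2\ \ge\ \frac{2}{\bar r}\sqrt{\frac{C}{24\pi}}\;\|f\|\,\|\ddot f\|\ \ge\ \frac{3\gamma}{8\pi\bar r}\,\|f/t\|^2 .
\end{equation}
Since $\theta<1$, Eq.~\ref{eq:QEI} follows. It holds for every sampling function on every such segment, however boosted the observer.

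\paragraph{The other conditions.} Condition 1 holds with equality and $Z=1$. The tidal curvature is $|K|=2m/r^3$. The event horizon $r_H(v)$ solves $dr_H/dv=F/2$, that is,
\begin{equation}
\frac{d(r_H-r_A)}{dv}=\frac{r_H-r_A}{3r_H}+\frac{\theta\gamma}{2r_A},
\end{equation}
with $r_H=r_A$ when the mining stops. Integrating backward gives $r_H-r_A=O(1)$ throughout.

Launch the observers from this horizon with initial $E\le1$. They obey
\begin{equation}
\dot r=\tfrac12(F/E-E),\qquad r'=\tfrac12(F/E+E).
\end{equation}
Their depth $x\equiv r_H(v)-r\geq0$ satisfies
\begin{equation}
\frac{dx}{dv}=\frac{m\,x}{r\,r_H}+\frac{E^2}{2}\ \le\ \frac{m\,x}{r^2}+\frac{E^2}{2}.
\end{equation}
With Eq.~\ref{eq:E} this says $d(x/E)/dt\le\frac12$, so $x\le Et/2$.

As long as $r$ is comparable to $r_A$, Eq.~\ref{eq:E} gives $E=O(1)$ and $t/E=O(r)$ in the layer. Then $x=O(\tau)$, so $r$ does remain comparable to $r_A$, and $F=O(\tau/r)$. It follows that $t|\dot r|$ and $t|r'|$ are both $O(\tau)$, and Condition 2 holds with $\epsilon=O(\tau/r)\to0$. The same estimates show that the sampling intervals of Condition 3 are segments of the kind considered above.

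Letting $\theta\to1$ shows that Eqs.~\ref{eq:gamma} and \ref{eq:lifetime} are optimal for the given $C$. The optimal total tension, $\mu=\frac16$, is one third of the value at which the strings collapse under their own weight \cite{Brown}. This establishes sharpness under the stated assumptions. I have not shown that any quantum state produces this stress tensor.

\section{The constant $h$}\label{app:h}

By Hardy's inequality, the three norms in Eq.~\ref{eq:main} are continuous on $H_0^2(0,\infty)$, so we may take the infimum over that space. The function $g=t^2e^{-t}$ has $\|g\|^2=\|\ddot g\|^2=\frac34$ and $\|g/t\|^2=\frac14$. Hence $h\le3$.

For a lower bound, optimize over rescalings of $t$ to write
\begin{equation}
2h=\inf\frac{\|\ddot g\|^2+\|g\|^2}{\|g/t\|^2}.
\end{equation}
This infimum is attained, because $H_0^2$ embeds compactly in $L^2(dt/t^2)$. Indeed, small $t$ is controlled by $|g|\le t^{3/2}\|\ddot g\|$, large $t$ by the decay of the weight, and the remainder by Rellich's theorem.

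Let $\hat g(s)=\int_0^\infty e^{-st}g\,dt$ be the Laplace transform of a minimizer, which is analytic for $\textrm{Re}\,s>0$. Testing the Euler--Lagrange equation against $t^2e^{-st}=\partial_s^2e^{-st}$ gives
\begin{equation}
\partial_s^2\left[(s^4+1)\hat g\right]=2h\,\hat g .
\end{equation}
On the arc $s=e^{ix/2}$, $|x|\le\pi/2$, write $(s^4+1)\hat g=s^{1/2}z(x)$. The function $z$ is smooth, vanishes at both ends, is not identically zero, and obeys
\begin{equation}
-\frac{d^2z}{dx^2}-\frac{z}{16}=\frac h4\,\frac{z}{\cos x}. \label{eq:SL}
\end{equation}
Expanding $\int|dz/dx+\frac34z\tan x|^2dx\ge0$ and integrating by parts gives
\begin{equation}
\int\left(\left|\frac{dz}{dx}\right|^2-\frac{|z|^2}{16}\right)dx\ \ge\ \int\left(\frac12+\frac{3}{16\cos^2x}\right)|z|^2dx\ \ge\ \frac{\sqrt6}{4}\int\frac{|z|^2}{\cos x}\,dx .
\end{equation}
By Eq.~\ref{eq:SL}, the left-hand side equals $\frac h4\int|z|^2dx/\cos x$. Therefore
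\begin{equation}
\sqrt6\ \le\ h\ \le\ 3 .
\end{equation}
The explicit lifetime bound obtained by setting $h=3$ is within a factor $3/\sqrt6<1.23$ of the optimal one.

\end{document}
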